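\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp Poisson bounds for disjoint paths in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
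\maketitle

\begin{abstract}
  \noindent
  It is proved that in percolation on any acyclic directed graph the
  number of disjoint open paths between two vertices is stochastically
  dominated by the Poisson random variable that has the same
  probability of being zero. For several starting points, the
  probability of disjoint connections is bounded by the exponential
  measure of a polymatroid built from the probabilities of single
  connections. Gladkov's conjecture on the monotonicity of implied
  Poisson parameters, which is a stronger property than domination, is
  proved for planar graphs with both terminals on one face. Its
  analogue for Bernoulli passage times is proved for all graphs. As a
  consequence, the variance of such a passage time never exceeds its
  mean. The conjecture for disjoint paths in arbitrary undirected
  graphs is not settled.
\end{abstract}

\section{Introduction}
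\label{sec:introduction}

In \emph{Bernoulli percolation} on a directed or undirected graph, each
edge $e$ is open with its own probability $p_e$, independently of all
other edges. For two vertices $s\neq t$, let $N$ be the largest number
of edge-disjoint open paths from $s$ to $t$. The van den Berg--Kesten
inequality \cite{BK} yields
\begin{equation}
  \label{eq:bk}
  \Prob{N\geq k}\leq \Prob{N\geq1}^k\,,\quad k\geq1\,.
\end{equation}
This bound takes no account of the fact that the $k$ paths are
interchangeable. Bounds with an additional factor $1/k!$, or of the
Chernoff type, are known, see \cite{ET,BaK}. However, their parameter is
a sum of probabilities, such as the expected number of open paths, and
this sum may be arbitrarily large while the connection probability is
small.

For $\lambda\geq0$ write
\begin{displaymath}
  \pi_k(\lambda)=e^{-\lambda}\frac{\lambda^k}{k!}\,,\qquad
  Q_k(\lambda)=\sum_{j\geq k}\pi_j(\lambda)
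  =\Prob{\zeta_1+\cdots+\zeta_k\leq\lambda}\,,
\end{displaymath}
where $\zeta_1,\zeta_2,\dots$ always denote independent exponential
random variables of mean one, and let $Q_k(\infty)=1$. The
\emph{implied parameters} $\lambda_k\in[0,\infty]$ of a non-negative
integer-valued random variable $N$ are defined by
\begin{displaymath}
  \Prob{N\geq k}=Q_k(\lambda_k)\,,\quad k\geq1\,.
\end{displaymath}
If $s$ and $t$ are joined by many parallel paths, each being open with
a small probability, then $N$ is Poisson in the limit and all its
implied parameters coincide. Gladkov \cite[Conj.~10.2]{Gla} conjectured
that
\begin{equation}
  \label{eq:conj}
  \lambda_1\geq\lambda_2\geq\lambda_3\geq\cdots
\end{equation}
for percolation on every undirected graph. The closest earlier result
we know of is the inequality
\begin{equation}
  \label{eq:gla}
  \Prob{N\geq3}^2\leq\Prob{N\geq2}^3\,,
\end{equation}
which is obtained in \cite{Gla} for planar graphs with $s$ and $t$ on
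the same face.

The inequalities $\lambda_k\leq\lambda_1$ contained in (\ref{eq:conj})
mean that
\begin{equation}
  \label{eq:dom}
  \Prob{N\geq k}\leq Q_k(-\log\Prob{N=0})\,,\quad k\geq1\,.
\end{equation}
Parallel paths show that no better bound in terms of the connection
probability is possible. The first aim of this paper is to establish
(\ref{eq:dom}) for all acyclic directed graphs, in particular for
oriented percolation in any dimension. The second aim is to prove the
whole of (\ref{eq:conj}) in the planar setting of (\ref{eq:gla}), and
its dual version on every graph. We fall short of proving
(\ref{eq:conj}), or even (\ref{eq:dom}), for general undirected graphs.

The proof of (\ref{eq:dom}) replaces the arcs of the graph, one by one,
with a Poisson family of sets. In Section~\ref{sec:transversals} such a
family is described by a Minkowski sum of cross-polytopes, i.e.\ by a
max-zonoid in the sense of Molchanov \cite{Mol}. The convex sets that
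stem from percolation are polymatroids, but not always max-zonoids, so
that some of the required Poisson intensities are negative.
Section~\ref{sec:polymatroids} uses mixed volumes to show that the
relevant formal probabilities remain non-negative and monotone on the
whole family of polymatroids. This is applied in
Section~\ref{sec:acyclic} to derive a version of (\ref{eq:dom}) with
several starting points.

Section~\ref{sec:passage} can be read independently. It contains the
proof of (\ref{eq:conj}) for passage times and, by duality, for planar
graphs. The closing Section~\ref{sec:extensions} concerns site
percolation and infinite graphs, and explains where the arguments stop.

\section{Poisson transversals and max-zonoids}
\label{sec:transversals}

Let $T$ be a finite set. A \emph{family} $\sR$ is a finite list of
subsets of $T$, possibly with repetitions. The sign $+$ denotes the
concatenation of families, and $\sR+J$ is the family $\sR$ with one more
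member $J$. We say that $\sR$ \emph{serves} $I\subset T$ if it is
possible to assign to the points $i\in I$ distinct members $R_i$ of
$\sR$ with $i\in R_i$. The subfamily of members disjoint from $I$ is
denoted by $\sR^I$.

A \emph{Poisson family} $\Pi$ with intensities $\mu_J\geq0$ contains,
independently for each non-empty $J\subset T$, a Poisson number of
copies of $J$ with mean $\mu_J$. If $e_i$, $i\in T$, is the standard
basis in $\R^T$, then $\Pi$ can be associated with the
\emph{max-zonoid}
\begin{displaymath}
  K=\sum_J \mu_J\conv(\{0\}\cup\{e_i:\; i\in J\})\,,
\end{displaymath}
see \cite[Sec.~2]{Mol}. The support function of $K$ at the point
$\sum_{i\in I}e_i$ equals
\begin{equation}
  \label{eq:g}
  g(I)=\sum_{J\cap I\neq\emptyset}\mu_J\,,\quad I\subset T\,.
\end{equation}
We call these numbers the \emph{coefficients} of $\Pi$. By the M\"obius
inversion, (\ref{eq:g}) is a linear bijection between real arrays
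$(\mu_J)_{J\neq\emptyset}$ and set functions that vanish on the empty
set. Non-negative arrays correspond to the union-completely alternating
functions $g$, cf.\ \cite[Sec.~6]{Mol}.

The traces on $I$ of those members of $\Pi$ that meet $I$ form a Poisson
family whose coefficients are given by the restriction $g|_I$. It is
independent of $\Pi^I$, which is a Poisson family on $T\setminus I$ with
the coefficients
\begin{displaymath}
  (g/I)(B)=g(I\cup B)-g(I)\,,\quad B\subset T\setminus I\,.
\end{displaymath}

A family is said to be \emph{tight} at a non-empty set $I$ if exactly
$|I|-1$ of its members meet $I$ and it serves $I\setminus\{i\}$ for
every $i\in I$.

\begin{definition}
  \label{def:u}
  For a deterministic family $\sJ$ and a Poisson family $\Pi$ with
  coefficients $g$, define
  \begin{align*}
    U_T(g;\sJ)&=\Prob{\sJ+\Pi\text{ serves }T}\,,\\
    W_I(g;\sJ)&=\Prob{\sJ+\Pi\text{ is tight at }I}\,,\\
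    D_I(g;\sJ)&=W_I(g;\sJ)\,U_{T\setminus I}(g/I;\sJ^I)\,,
  \end{align*}
  where $\emptyset\neq I\subset T$ and $U_\emptyset=1$.
\end{definition}

These events do not change if the number of copies of each set is
truncated at $|T|$. Hence their probabilities are polynomials in $\mu_J$
and $e^{-\mu_J}$, and so extend to entire functions of $g$. We keep the
same notation for the extensions. The completely alternating functions
form a cone with non-empty interior. Therefore, an \emph{identity}
between these entire functions holds for all $g$ once it has been
checked for Poisson families. This principle does not apply to
inequalities.

\begin{prop}
  \label{prop:ident}
  Let $\sJ$ be a family of subsets of $T$ and let $J\subset T$. For
  every set function $g$ on $T$ with $g(\emptyset)=0$,
  \begin{align}
    U_T(g;\sJ+J)-U_T(g;\sJ)&=\sum_{I\cap J\neq\emptyset}D_I(g;\sJ)\,,
    \label{eq:add}\\
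    \frac{\partial U_T(g;\sJ)}{\partial g(I)}&=D_I(g;\sJ)\,.
    \label{eq:der}
  \end{align}
  Furthermore, let $T'=T\cup\{o\}$ and $J'=J\cup\{o\}$ for a point
  $o\notin T$. For every set function $g$ on $T'$ with $g(\emptyset)=0$,
  \begin{equation}
    \label{eq:link}
    U_{T'}(g;\sJ+J')-U_T(g|_T;\sJ)
    =\sum_{I\subset T,\; I\cap J\neq\emptyset}
    W_I(g;\sJ)\,U_{T'\setminus I}(g/I;\sJ^I)\,.
  \end{equation}
\end{prop}
\begin{proof}
  It suffices to consider a Poisson family $\Pi$. Let $\sR=\sJ+\Pi$.
  Call a non-empty $I\subset T$ critical if $\sR$ is tight at $I$ and
  $\sR^I$ serves $T\setminus I$. In this case $\sR$ does not serve $I$,
  and $I$ consists exactly of those $i\in T$ for which $\sR$ serves
  $T\setminus\{i\}$. Thus, at most one set is critical.

  Assume that $\sR$ does not serve $T$, and let $I$ be a minimal subset
  of $T$ that is not served. By Hall's theorem, fewer than $|I|$ members
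  of $\sR$ meet $I$, so that $\sR$ is tight at $I$. If $\sR+J$ serves
  $T$, then the points of $I$ use $J$ and all members of $\sR$ that meet
  $I$. Hence $I$ meets $J$ and is critical. Conversely, if a critical
  set meets $J$, then $\sR+J$ serves $T$, while $\sR$ does not. By
  independence, $I$ is critical with probability $D_I$, which proves
  (\ref{eq:add}).

  The left-hand side of (\ref{eq:add}) is the derivative of $U_T$ with
  respect to $\mu_J$. By (\ref{eq:g}), this derivative is also the sum
  of $\partial U_T/\partial g(I)$ over all $I$ that meet $J$. Since the
  matrix of (\ref{eq:g}) is invertible, (\ref{eq:der}) follows.

  Now let $\Pi$ be a Poisson family on $T'$. If $\sR$ serves $T$, then
  $\sR+J'$ serves $T'$. Otherwise, the above argument shows that
  $\sR+J'$ serves $T'$ if and only if $\sR$ is tight at some
  $I\subset T$ that meets $J$, and $\sR^I$ serves $T'\setminus I$. Such
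  $I$ is critical and so unique. This yields (\ref{eq:link}).
\end{proof}

\section{Polymatroids and their exponential measure}
\label{sec:polymatroids}

Denote by $\sG_T$ the convex cone of non-decreasing set functions on $T$
that vanish on the empty set and are \emph{submodular}, i.e.
\begin{displaymath}
  g(A\cup B)+g(A\cap B)\leq g(A)+g(B)\,.
\end{displaymath}
If $g\in\sG_T$, then $g|_I\in\sG_I$ and $g/I\in\sG_{T\setminus I}$.
Write $x(I)=\sum_{i\in I}x_i$. The \emph{polymatroid} of $g$ and its
\emph{base} are the polytopes
\begin{align*}
  P(g)&=\{x\in[0,\infty)^T:\; x(I)\leq g(I)\text{ for all }I\subset T\}\,,\\
  B(g)&=\{x\in P(g):\; x(T)=g(T)\}\,.
\end{align*}
We need two standard consequences of the greedy algorithm, see
\cite{Edm}. First, $B(g)$ is additive and positively homogeneous in
$g\in\sG_T$ with respect to the Minkowski addition. Second, the face of
$P(g)$ given by $x(I)=g(I)$ is $B(g|_I)\times P(g/I)$.

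The max-zonoid with coefficients $g$ is $P(g)$. In particular, the
function $I\mapsto\one_{I\cap R\neq\emptyset}$ has the base
$B_R=\conv\{e_i:\; i\in R\}$.

Let $|I|=n$. The volume $\vol$ and the mixed volume $V$ of bases in
$\R^I$ are calculated in $\R^{n-1}$ after deleting one coordinate, and
are equal to one if $n=1$. Mixed volumes are multilinear and
non-negative, see \cite[Sec.~5.1]{Sch}. Postnikov's formula for the
volume of a sum of simplices, together with his dragon marriage theorem
\cite[Secs.~5 and~9]{Pos}, states that
\begin{equation}
  \label{eq:dragon}
  (n-1)!\,V(B_{R_1},\dots,B_{R_{n-1}})=
  \begin{cases}
    1, & (R_1,\dots,R_{n-1})\text{ is tight at }I\,,\\
    0, & \text{otherwise}\,,
  \end{cases}
\end{equation}
for all non-empty $R_1,\dots,R_{n-1}\subset I$. The device of extending
such formulae to signed Minkowski sums appears in \cite{ABD}.

\begin{prop}
  \label{prop:w}
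  If $g\in\sG_T$, then $W_I(g;\sJ)\geq0$ for every family $\sJ$, and
  \begin{displaymath}
    W_I(g;\emptyset)=e^{-g(I)}\vol(B(g|_I))\,.
  \end{displaymath}
\end{prop}
\begin{proof}
  Let $J_1,\dots,J_l$ be the non-empty traces on $I$ of the members of
  $\sJ$, and let $m=n-1-l$. If $m<0$, then $W_I$ vanishes identically.
  Otherwise, let $\nu_R$, $\emptyset\neq R\subset I$, be the real
  numbers related to $g|_I$ by (\ref{eq:g}). The identity
  \begin{displaymath}
    W_I(g;\sJ)=\frac{e^{-g(I)}}{m!}\sum_{R_1,\dots,R_m}
    \nu_{R_1}\cdots\nu_{R_m}\,(n-1)!\,
    V(B_{J_1},\dots,B_{J_l},B_{R_1},\dots,B_{R_m})
  \end{displaymath}
  holds for Poisson families by (\ref{eq:dragon}), and so for all $g$.
  Write $B=B(g|_I)$ and split $\nu_R$ into its positive and negative
  parts. The additivity of bases gives
  \begin{displaymath}
    B+\sum_R\nu_R^-B_R=\sum_R\nu_R^+B_R\,.
  \end{displaymath}
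  By multilinearity,
  \begin{displaymath}
    W_I(g;\sJ)=e^{-g(I)}\frac{(n-1)!}{m!}\,
    V(B_{J_1},\dots,B_{J_l},B,\dots,B)\,,
  \end{displaymath}
  which implies both statements.
\end{proof}

\begin{theorem}
  \label{thr:mon}
  Let $\sJ$ be a family of subsets of $T$. If $g,\tilde g\in\sG_T$ and
  $g\leq\tilde g$, then
  \begin{displaymath}
    0\leq U_T(g;\sJ)\leq U_T(\tilde g;\sJ)\leq1\,.
  \end{displaymath}
  Furthermore, the numbers $D_I(g;\sJ)$ are non-negative and their sum
  is at most one.
\end{theorem}
\begin{proof}
  Use induction on $|T|$, the case of empty $T$ being trivial. The
  induction hypothesis and Proposition~\ref{prop:w} imply that
  $D_I\geq0$ on $\sG_T$. Since $\sG_T$ is convex, (\ref{eq:der}) shows
  that $U_T$ does not decrease along the segment from $g$ to $\tilde g$.

  Each $g\in\sG_T$ lies between the zero function and the additive
  function $I\mapsto\sum_{i\in I}g(\{i\})$. Both of them are
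  coefficients of Poisson families, so that $U_T(g;\sJ)\in[0,1]$. The
  bound on the sum follows from (\ref{eq:add}) with $J=T$.
\end{proof}

The next result serves as a substitute for the van den Berg--Kesten
inequality in the presence of negative intensities.

\begin{prop}
  \label{prop:key}
  In the setting of (\ref{eq:link}), assume that $g\in\sG_{T'}$. Then
  \begin{displaymath}
    U_{T'}(g;\sJ+J')-U_T(g|_T;\sJ)\leq
    \sum_{I\subset T,\; I\cap J\neq\emptyset}
    \big(1-e^{g(I)-g(I\cup\{o\})}\big)D_I(g|_T;\sJ)\,.
  \end{displaymath}
\end{prop}
\begin{proof}
  Fix $I\subset T$ and let $f=g/I$. By submodularity, $f$ is bounded by
  the function
  \begin{displaymath}
    \tilde f(B)=f(B\setminus\{o\})+f(\{o\})\one_{o\in B}\,,
  \end{displaymath}
  which also belongs to $\sG_{T'\setminus I}$. The only set containing
  $o$ that may have a non-zero intensity for $\tilde f$ is $\{o\}$, and
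  no member of $\sJ$ contains $o$. Therefore,
  \begin{displaymath}
    U_{T'\setminus I}(\tilde f;\sJ^I)
    =(1-e^{-f(\{o\})})\,U_{T\setminus I}(f|_{T\setminus I};\sJ^I)\,.
  \end{displaymath}
  Indeed, for Poisson families this identity expresses independence. By
  Theorem~\ref{thr:mon}, its left-hand side is at least
  $U_{T'\setminus I}(f;\sJ^I)$. It remains to multiply by $W_I\geq0$ and
  to substitute into (\ref{eq:link}).
\end{proof}

If $\sJ$ is empty, then $U_T$ has a direct probabilistic meaning on the
whole cone $\sG_T$.

\begin{theorem}
  \label{thr:exp}
  For every $g\in\sG_T$,
  \begin{equation}
    \label{eq:exp}
    U_T(g;\emptyset)=\int_{P(g)}e^{-x(T)}dx\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Use induction on $|T|$, with both sides equal to one for empty $T$.
  For non-empty $T$, both sides are continuous on $\sG_T$ and vanish at
  $g=0$. Let $g$ be an interior point of $\sG_T$. Increasing $g(I)$
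  moves the hyperplane $x(I)=g(I)$ with normal speed $|I|^{-1/2}$. The
  corresponding face of $P(g)$ is $B(g|_I)\times P(g/I)$, and the
  $(|I|-1)$-dimensional Hausdorff measure of $B(g|_I)$ is
  $|I|^{1/2}\vol(B(g|_I))$. Thus, the derivative of the integral with
  respect to $g(I)$ equals
  \begin{displaymath}
    e^{-g(I)}\vol(B(g|_I))\int_{P(g/I)}e^{-x(T\setminus I)}dx\,.
  \end{displaymath}
  By Proposition~\ref{prop:w} and the induction hypothesis, this is
  $D_I(g;\emptyset)$. In view of (\ref{eq:der}), the two sides of
  (\ref{eq:exp}) have the same gradient.
\end{proof}

For max-zonoids, (\ref{eq:exp}) is a Poisson counterpart of known
formulae for samples of a fixed size. Feng, Hong, Li and Wei \cite{FHLW}
express the volume of an expected coordinate simplex by means of an
optimal assignment, Xu \cite{Xu} relates random matchings to allocations
with Dirichlet masses, and the case of nested sets is related to the
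polytope of Stanley and Pitman \cite{SP}.

\section{Acyclic networks}
\label{sec:acyclic}

Consider percolation on a finite acyclic directed graph $G$, where
parallel arcs are allowed. Fix a vertex $t$ and let $X$ be the set of
all other vertices. The arcs leaving $t$ are irrelevant and are deleted.
Define the \emph{connection function} of $G$ by
\begin{displaymath}
  \Lambda(A)=-\log\Prob{\text{there is no open path from $A$ to $t$}}\,,
  \quad A\subset X\,.
\end{displaymath}
Assume for the moment that all $p_e<1$, so that $\Lambda$ is finite, and
call $r_e=-\log(1-p_e)$ the \emph{rate} of $e$.

If $G$ has at least one arc, then it has an arc $e=(u,v)$ such that no
arc enters $u$. This arc can only be the first arc of a path. Let
$\Lambda_\sigma$ be the connection function obtained when the rate of
$e$ is changed to $\sigma\geq0$, and let
$q_\sigma=e^{-\Lambda_\sigma}$. We set $q_\sigma(A)=0$ if $t\in A$. If
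$u\notin A$ or $v\in A$, then $q_\sigma(A)$ does not depend on $\sigma$.
If $u\in A$, then
\begin{equation}
  \label{eq:q}
  q_\sigma(A)=e^{-\sigma}q_0(A)+(1-e^{-\sigma})q_0(A\cup\{v\})\,.
\end{equation}
Consequently,
\begin{equation}
  \label{eq:ode}
  \frac{d}{d\sigma}\Lambda_\sigma(A)
  =\one_{u\in A}\Big(1-\frac{q_\sigma(A\cup\{v\})}{q_\sigma(A)}\Big)\,,
  \quad A\subset X\,.
\end{equation}

The following fact is a directed version of an inequality due to van den
Berg and Kahn \cite{BKa}. Its proof in the acyclic case is included for
completeness.

\begin{prop}
  \label{prop:sub}
  The connection function belongs to $\sG_X$.
\end{prop}
\begin{proof}
  Only the inequality
  \begin{displaymath}
    q_\sigma(A)q_\sigma(B)\leq q_\sigma(A\cup B)q_\sigma(A\cap B)
  \end{displaymath}
  requires a proof. By induction on the number of arcs, assume that it
  holds for $q_0$; it is trivial if one of the sets contains $t$. For
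  $a\in\{0,1\}$ let $A^a=A\cup\{v\}$ if $a=1$ and $u\in A$, and let
  $A^a=A$ otherwise. Then $q_\sigma(A)$ is the mean of $q_0(A^a)$ for a
  Bernoulli variable $a$.

  If $u\notin B$, the monotonicity of $q_0$ gives
  $q_0(A^a)q_0(B)\leq q_0((A\cup B)^a)q_0(A\cap B)$, and it suffices to
  average over $a$. The case $u\notin A$ is symmetric. If
  $u\in A\cap B$, then
  \begin{displaymath}
    q_0(A^a)q_0(B^b)\leq
    q_0((A\cup B)^{\max(a,b)})\,q_0((A\cap B)^{\min(a,b)})\,,
  \end{displaymath}
  and the result follows from the four functions theorem \cite{AD} on
  $\{0,1\}$.
\end{proof}

\begin{example}
  \label{ex:neg}
  Let each of the vertices $1,2,3$ have an arc of probability $1/2$ to a
  vertex $c$, and let the arc $(c,t)$ have probability $8/9$. For
  subsets of $\{1,2,3\}$ with one, two and three points, $e^{-\Lambda}$
  equals $5/9$, $3/9$ and $2/9$. The inversion of (\ref{eq:g}) yields
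  $\mu_{\{1,2,3\}}=\log(243/250)<0$. Thus, the polymatroid of a
  connection function need not be a max-zonoid.
\end{example}

\begin{theorem}
  \label{thr:main}
  Let $v_1,\dots,v_k\in X$ be not necessarily distinct vertices of a
  finite acyclic directed graph. The probability that there are
  arc-disjoint open paths from $v_1,\dots,v_k$ to $t$ is at most
  \begin{equation}
    \label{eq:main}
    \mathbf{P}\Big\{\sum_{i\in I}\zeta_i\leq\Lambda(\{v_i:\; i\in I\})
    \text{ for all }I\subset\{1,\dots,k\}\Big\}\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Both probabilities are continuous under increasing limits of the
  $p_e$, so we may assume that all $p_e<1$. Replace each arc $e$ by a
  Poisson number of open parallel copies with mean $r_e$. This does not
  change $\Lambda$ and can only increase the probability of disjoint
  paths. We work with this Poisson model and prove a more general
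  statement.

  A \emph{request} consists of a finite set $T$, sets $A_i\subset X$ for
  $i\in T$, and a family $\sJ$ of subsets of $T$. It is \emph{met} if,
  for some $B\subset T$, the family $\sJ$ serves $T\setminus B$ and
  there are arc-disjoint open paths from $A_i$ to $t$, one for each
  $i\in B$. Write $A_I=\bigcup_{i\in I}A_i$ and $g(I)=\Lambda(A_I)$.
  Proposition~\ref{prop:sub} implies that $g\in\sG_T$. We claim that
  \begin{equation}
    \label{eq:claim}
    \Prob{\text{the request is met}}\leq U_T(g;\sJ)\,.
  \end{equation}
  For $A_i=\{v_i\}$ and empty $\sJ$, this is the required bound by
  Theorem~\ref{thr:exp}.

  If $G$ has no arcs, then $g=0$ and (\ref{eq:claim}) is an equality.
  Otherwise, choose $e=(u,v)$ as above, let $r$ be its rate, and assume
  that (\ref{eq:claim}) holds for all requests in the graph $G'$
  obtained by deleting $e$. Put $J=\{i\in T:\; u\in A_i\}$.

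  \textsl{Absorbing the copies of $e$.} For each $j\geq0$ define a new
  request with index set $T_j$ and family $\sJ_j$ as follows. If $v=t$,
  let $T_j=T$ and add $j$ copies of $J$ to $\sJ$. If $v\neq t$, add to
  $T$ new points $o_1,\dots,o_j$ with $A_{o_l}=\{v\}$, and add to $\sJ$
  the sets $J\cup\{o_l\}$, $l=1,\dots,j$. This is a variant of the
  classical encoding of disjoint paths by matchings, cf.\
  \cite[App.~C]{CL}.

  The original request is met in $G'$ with $j$ copies of $e$ added if
  and only if the $j$th new request is met in $G'$. This is clear for
  $v=t$. Let $v\neq t$. If the path for $i$ uses the $l$th copy of $e$,
  then it starts at $u$, so that $i\in J$. Then $J\cup\{o_l\}$ can serve
  $i$, and the rest of the path is given to $o_l$. If the $l$th copy is
  not used, then $J\cup\{o_l\}$ serves $o_l$. Conversely, $o_l$ belongs
  to no other member of $\sJ_j$. Thus, if $J\cup\{o_l\}$ is assigned to
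  $i\in J$, then $o_l$ has a path from $v$. Preceded by the $l$th copy
  of $e$, it becomes a path for $i$.

  \textsl{Interpolation.} For $\sigma\in[0,r]$ let
  $g_{j,\sigma}(I)=\Lambda_\sigma(A_I)$, $I\subset T_j$, and define
  \begin{displaymath}
    f_j(\sigma)=U_{T_j}(g_{j,\sigma};\sJ_j)\,,\qquad
    h(\sigma)=\sum_{j\geq0}\pi_j(r-\sigma)f_j(\sigma)\,.
  \end{displaymath}
  Since $\Lambda_0$ is the connection function of $G'$, the induction
  hypothesis shows that the request is met with probability at most
  $h(0)$. Furthermore, $h(r)=U_T(g;\sJ)$. It remains to show that $h$ is
  non-decreasing.

  For $I\subset T_j$ we have $u\in A_I$ exactly when $I$ meets $J$. By
  (\ref{eq:der}) and (\ref{eq:ode}),
  \begin{displaymath}
    f_j'(\sigma)=\sum_{I\subset T_j,\; I\cap J\neq\emptyset}
    \Big(1-\frac{q_\sigma(A_I\cup\{v\})}{q_\sigma(A_I)}\Big)
    D_I(g_{j,\sigma};\sJ_j)\,.
  \end{displaymath}
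  If $v=t$, this equals $f_{j+1}(\sigma)-f_j(\sigma)$ by (\ref{eq:add}).
  If $v\neq t$, it is at least $f_{j+1}(\sigma)-f_j(\sigma)$ by
  Proposition~\ref{prop:key} applied to $g_{j+1,\sigma}$ with
  $o=o_{j+1}$. Theorem~\ref{thr:mon} shows that $f_j$ and $f_j'$ take
  values in $[0,1]$, so that the series can be differentiated term by
  term. Hence
  \begin{displaymath}
    h'(\sigma)=\sum_{j\geq0}\pi_j(r-\sigma)
    \big(f_j'(\sigma)-f_{j+1}(\sigma)+f_j(\sigma)\big)\geq0\,.\qedhere
  \end{displaymath}
\end{proof}

If $v_1=\cdots=v_k=s$, the only effective constraint in (\ref{eq:main})
is $\zeta_1+\cdots+\zeta_k\leq\Lambda(s)$. This gives the announced
bound.

\begin{cor}
  \label{cor:dom}
  Inequality (\ref{eq:dom}) holds on every finite acyclic directed
  graph, i.e.\ $N$ is stochastically dominated by the Poisson random
  variable with mean $-\log\Prob{N=0}$.
\end{cor}

\begin{example}
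  \label{ex:sharp}
  Fix intensities $\mu_J\geq0$ on $\{1,\dots,k\}$ and distinct vertices
  $v_1,\dots,v_k$. For each $J$ take $n$ further vertices. Each of them
  receives an arc of probability one from every $v_i$ with $i\in J$, and
  has an arc of rate $\mu_J/n$ to $t$. Then $\Lambda$ on the vertices
  $v_i$ is given by (\ref{eq:g}). As $n\to\infty$, the open arcs into
  $t$ become a Poisson family, and the probability of disjoint paths
  converges to (\ref{eq:main}) by Theorem~\ref{thr:exp}. Thus,
  Theorem~\ref{thr:main} is sharp for each of the max-zonoids from
  Section~\ref{sec:transversals}.
\end{example}

\section{Passage times and planar graphs}
\label{sec:passage}

Now let $G$ be any finite directed or undirected graph that contains a
path from $s$ to $t$. Give length one to the open edges and length zero
to the closed ones. The \emph{passage time} $L$ is the length of a
shortest path from $s$ to $t$. It is also the largest number of disjoint
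open cuts that separate $s$ from $t$, and in this sense is dual to $N$.

For $k\geq1$, $x=Q_k(\ell)\in[0,1)$ and $y\in[0,1]$ define
\begin{displaymath}
  \Psi_k(x,y)=Q_{k+1}(\ell)+\frac{\ell}{k}(y-x)\,.
\end{displaymath}
As a function of $y$, this is the tangent at $x$ to the convex function
$Q_{k+1}\circ Q_k^{-1}$. Since $Q_k'=\pi_{k-1}$ and
$k\pi_k(\ell)=\ell\pi_{k-1}(\ell)$, the derivative of
$\Psi_k(Q_k(\ell),y)$ with respect to $\ell$ is $(y-x)/k$. Therefore,
\begin{equation}
  \label{eq:psi}
  \Psi_k(x',y)\leq\Psi_k(x,y)\quad\text{if } x'\leq x\leq y\,.
\end{equation}
Below this tangent is evaluated at a martingale while the point of
tangency decreases, as in the construction of Az\'ema and Yor \cite{AY}.
The monotonicity of the remaining passage time along an exploration has
been used by Aldous \cite{Ald} to obtain variance bounds.

\begin{theorem}
  \label{thr:fpp}
  On every finite graph, the implied parameters of the passage time $L$
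  satisfy (\ref{eq:conj}).
\end{theorem}
\begin{proof}
  We show that $\lambda_{k+1}\leq\lambda_k$ by induction on $k$,
  simultaneously for all graphs and all edge probabilities. It can be
  assumed that $\Prob{L\geq k}<1$.

  \textsl{Exploration.} Start with $S=\{s\}$. At each step examine the
  first, in some fixed order, of the unexamined edges that lead from $S$
  to its complement. If it is closed, add its other end to $S$. Stop if
  $t\in S$ or if there is no such edge. All vertices of $S$ are at
  distance zero from $s$. Let $\sF_n$ be generated by the first $n$
  steps, with nothing changing after the exploration has stopped.

  Let $L_n$ be the passage time obtained by giving length zero to all
  edges examined in the first $n$ steps. Then $L=L_0\geq L_1\geq\cdots$.
  Define
  \begin{displaymath}
    x_n=\Prob{L_n\geq k\,|\,\sF_n}\,,\quad
    y_n=\Prob{L\geq k\,|\,\sF_n}\,,\quad
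    z_n=\Prob{L\geq k+1\,|\,\sF_n}\,.
  \end{displaymath}
  The edge examined at step $n+1$ is determined by $\sF_n$, and
  $L_{n+1}$ does not depend on its state. Thus, $x_{n+1}$ is
  $\sF_n$-measurable and $x_{n+1}\leq x_n\leq y_n$. In particular, all
  $x_n<1$. Since $y_n$ is a martingale and $\Psi_k$ is affine in its
  second argument, (\ref{eq:psi}) yields
  \begin{equation}
    \label{eq:super}
    \E\big[\Psi_k(x_{n+1},y_{n+1})\,|\,\sF_n\big]
    =\Psi_k(x_{n+1},y_n)\leq\Psi_k(x_n,y_n)\,.
  \end{equation}

  \textsl{The final state.} Let $m$ be the number of edges, so that the
  exploration has stopped by step $m$. We claim that
  $z_m\leq\Psi_k(x_m,y_m)$. If $t\in S$, then both sides vanish.

  Otherwise, all edges leaving $S$ have been examined and are open.
  Consider the part of a path from $s$ to $t$ that follows its last
  visit to $S$. This part contains exactly one examined edge, namely its
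  first one. Hence $L=L_m+1$, and so
  \begin{displaymath}
    z_m=x_m\,,\qquad y_m=\Prob{L_m\geq k-1\,|\,\sF_m}\,.
  \end{displaymath}
  Write $x_m=Q_k(\ell)$. Given $\sF_m$, the variable $L_m$ is again a
  Bernoulli passage time. Therefore, $y_m\geq Q_{k-1}(\ell)$. For
  $k\geq2$ this is the induction hypothesis, and for $k=1$ both sides
  equal one. It follows that
  \begin{displaymath}
    \Psi_k(x_m,y_m)\geq Q_{k+1}(\ell)+\frac{\ell}{k}\pi_{k-1}(\ell)
    =Q_k(\ell)=z_m\,,
  \end{displaymath}
  as claimed. Finally, (\ref{eq:super}) and $x_0=y_0=Q_k(\lambda_k)$
  imply
  \begin{displaymath}
    \Prob{L\geq k+1}=\E z_m\leq\Psi_k(x_0,y_0)=Q_{k+1}(\lambda_k)\,.
    \qedhere
  \end{displaymath}
\end{proof}

\begin{theorem}
  \label{thr:planar}
  Let $G$ be a finite undirected plane graph with $s$ and $t$ on the
  same face. Then the number $N$ of edge-disjoint open paths from $s$ to
  $t$ satisfies (\ref{eq:conj}).
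\end{theorem}
\begin{proof}
  It can be assumed that $G$ is connected. Draw an additional edge $st$
  inside the common face, pass to the dual graph, and delete the edge
  dual to $st$. Let $s^*$ and $t^*$ be the ends of the deleted edge. The
  minimal edge cuts of $G$ that separate $s$ from $t$ correspond to the
  simple dual paths from $s^*$ to $t^*$, see \cite{FF}. By Menger's
  theorem, $N$ is the smallest number of open edges in such a cut.
  Hence $N$ is the passage time from $s^*$ to $t^*$, and
  Theorem~\ref{thr:fpp} applies.
\end{proof}

The event $\zeta_1+\zeta_2+\zeta_3\leq\lambda$ implies
$\zeta_i+\zeta_j\leq\lambda$ for all three pairs, so that
$Q_3(\lambda)^2\leq Q_2(\lambda)^3$ by the Loomis--Whitney inequality.
Thus, the case $\lambda_3\leq\lambda_2$ of Theorem~\ref{thr:planar}
strengthens (\ref{eq:gla}). The whole chain (\ref{eq:conj}) also yields
two-sided concentration.

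\begin{cor}
  \label{cor:cx}
  Let $Y$ be the variable $L$ from Theorem~\ref{thr:fpp} or the variable
  $N$ from Theorem~\ref{thr:planar}, and let $Z$ be Poisson with mean
  $\E Y$. Then $\E\varphi(Y)\leq\E\varphi(Z)$ for every convex function
  $\varphi$. In particular, the variance of $Y$ is at most $\E Y$.
\end{cor}
\begin{proof}
  The numbers $d_k=Q_k(\lambda_k)-Q_k(\E Y)$, $k\geq1$, sum to zero. By
  (\ref{eq:conj}), there is a $k_0\geq1$ such that $d_k\geq0$ for
  $k\leq k_0$ and $d_k\leq0$ for $k>k_0$. The increments
  $c_k=\varphi(k)-\varphi(k-1)$ are non-decreasing, whence
  \begin{displaymath}
    \E\varphi(Y)-\E\varphi(Z)=\sum_{k\geq1}(c_k-c_{k_0})d_k\leq0\,.
    \qedhere
  \end{displaymath}
\end{proof}

\section{Extensions and limitations}
\label{sec:extensions}

\paragraph{Site percolation.}
In a directed graph, replace each vertex other than $s$ and $t$ by an
arc that carries the state of this vertex. This preserves acyclicity.
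Thus, Corollary~\ref{cor:dom} also holds for internally vertex-disjoint
paths in site percolation and in mixed site-bond percolation.

\paragraph{Infinite graphs.}
If a countable graph is exhausted by finite subgraphs, then the
probabilities $\Prob{N\geq k}$ converge, and so do the implied
parameters. Hence Corollary~\ref{cor:dom} and Theorem~\ref{thr:planar}
extend to countable graphs. The same applies to Theorem~\ref{thr:fpp}
and to Corollary~\ref{cor:cx} for $L$, since the passage times decrease
and are bounded by the number of edges in a fixed path. In particular,
the variance of a Bernoulli passage time on $\Z^d$ is at most its mean
for every $d$ and every edge probability, including the critical one.
Unlike Kesten's martingale bound \cite{Kes}, this estimate does not
involve the number of edges in a geodesic.

\paragraph{General undirected graphs.}
The proof of Theorem~\ref{thr:main} needs an arc that can occur only at
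the beginning of a path, and such an arc need not exist in the presence
of cycles. The proof of Theorem~\ref{thr:planar} needs that the examined
edges contribute exactly one to $N$. In a general graph, different
portions of a single open path can be used by several disjoint paths.
For these reasons neither argument covers arbitrary undirected graphs,
and (\ref{eq:conj}) is left open for them. For acyclic directed graphs,
only the inequalities $\lambda_k\leq\lambda_1$ have been proved here.

\begin{thebibliography}{99}

\bibitem{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights
  of two families of sets, their unions and intersections.
  \emph{Z. Wahrsch. verw. Gebiete}, 43:183--185, 1978.

\bibitem{Ald} D.~J. Aldous. Weak concentration for first passage
  percolation times on graphs and general increasing set-valued
  processes. \emph{ALEA}, 13:925--940, 2016.

\bibitem{ABD} F.~Ardila, C.~Benedetti, and J.~Doker. Matroid polytopes
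  and their volumes. \emph{Discrete Comput. Geom.}, 43:841--854, 2010.

\bibitem{AY} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de
  Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes
  in Math. 721, pages 90--115. Springer, 1979.

\bibitem{BaK} J.~D. Baron and J.~Kahn. A natural extension of the BK
  inequality. Preprint, 2019.

\bibitem{BKa} J.~van den Berg and J.~Kahn. A correlation inequality for
  connection events in percolation. \emph{Ann. Probab.}, 29:123--126,
  2001.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with
  applications to percolation and reliability. \emph{J. Appl. Probab.},
  22:556--569, 1985.

\bibitem{CL} X.~Chen and K.~Liu. An FPRAS for counting common bases of
  two matroids. arXiv:2610.06724, 2026.

\bibitem{Edm} J.~Edmonds. Submodular functions, matroids, and certain
  polyhedra. In \emph{Combinatorial Structures and their Applications},
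  pages 69--87. Gordon and Breach, 1970.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as
  the sum of $k$ terms. \emph{Random Structures Algorithms},
  1:245--261, 1990.

\bibitem{FHLW} K.~Feng, H.~Hong, J.~Li, and W.~Wei. Optimal allocation
  and volume under surface. arXiv:2609.38875, 2026.

\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. Maximal flow through a
  network. \emph{Canad. J. Math.}, 8:399--404, 1956.

\bibitem{Gla} N.~Gladkov. Percolation inequalities and decision trees.
  arXiv:2408.08457, 2024.

\bibitem{Kes} H.~Kesten. On the speed of convergence in first-passage
  percolation. \emph{Ann. Appl. Probab.}, 3:296--338, 1993.

\bibitem{Mol} I.~Molchanov. Convex geometry of max-stable distributions.
  \emph{Extremes}, 11:235--259, 2008.

\bibitem{Pos} A.~Postnikov. Permutohedra, associahedra, and beyond.
  \emph{Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

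\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski
    Theory}. Cambridge University Press, second edition, 2014.

\bibitem{SP} R.~P. Stanley and J.~Pitman. A polytope related to
  empirical distributions, plane trees, parking functions, and the
  associahedron. \emph{Discrete Comput. Geom.}, 27:603--634, 2002.

\bibitem{Xu} Y.~Xu. Random matching between distinct distributions in
  two dimensions. arXiv:2610.40509, 2026.

\end{thebibliography}

\end{document}
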